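\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\g}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\di}{\operatorname{div}}

\begin{document}
\title{A short proof of the squeezing property\\
for the 3D viscous primitive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Chueshov's theorem: the periodic 3D viscous primitive
equations have an absorbing set which is bounded in $H^2$ and on which the
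evolution operator has the Lipschitz property and the Ladyzhenskaya squeezing
property in $H^1$. After the $H^1$ bound, which we also prove, all three
assertions follow from one inequality for the difference of two solutions.
The $H^2$ bound is obtained by applying this inequality to a solution and its
own time shift. The proof covers the full system with buoyancy, and the sources
need only be square integrable.
\end{abstract}

\section{Introduction}
The primitive equations describe large scale motions of the ocean in hydrostatic
balance. We study them in the box
\[
\cO=\T^2\times(-L_3/2,L_3/2),\qquad \T^2=(0,L_1)\times(0,L_2),
\]
whose points are written as $\bar x=(x,z)$. The symbols $\g$ and $\di$ refer to
the horizontal variable $x$, while $\g_{x,z}$ and $\Delta_{x,z}$ act in all
three variables. The horizontal velocity $v=(v^1;v^2)$, the vertical velocity
$w$, the pressure $P$ and the buoyancy $b$ satisfy
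\begin{align}
&v_t+(v,\g)v+w\pd_zv-\nu\Delta_{x,z}v+fv^\perp+\g P=G_f,\label{pe1}\\
&\di v+\pd_zw=0,\qquad \pd_zP=b,\label{pe2}\\
&b_t+(v,\g)b+w\pd_zb-\nu\Delta_{x,z}b=G_b.\label{pe3}
\end{align}
Here $\nu>0$ and $f\in\R$ are constants, $v^\perp=(-v^2;v^1)$, and the sources
$G_f$, $G_b$ do not depend on time. All functions are periodic in $\bar x$. In
the variable $z$ the functions $v$, $P$ are even and $w$, $b$ are odd. Thus
\eqref{pe2} gives
\begin{equation}\label{wp}
w=w(v)=-\int_0^z\di v\,d\xi,\qquad P=p(x,t)+\int_0^zb\,d\xi .
\end{equation}

Global strong solutions were constructed by Cao and Titi \cite{CT07}, see also
\cite{Kob,KZ} and, in the periodic setting, \cite{Pet,PTZ}. Ju \cite{Ju07}
proved that a global attractor exists. Chueshov \cite{Chu} showed that
\eqref{pe1}--\eqref{pe3} has the squeezing property of Ladyzhenskaya \cite{Lad}.
From it he deduced that the attractor has finite fractal dimension, that
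finitely many modes are determining, and that a related kick model is ergodic.

The main difficulty in \cite{Chu} is to find an absorbing ball in $H^2$. The
velocity is first split into its vertical mean and a fluctuation to get an $H^1$
bound. This is followed by an $L_6$ estimate of $\pd_zv$ and an estimate with
the multiplier $\Delta_{x,z}^2v$, which require $H^1$ sources whose vertical
derivatives lie in $L_6$. For the unforced periodic problem without buoyancy,
Li and Titi \cite{LT} use a shorter chain of a priori bounds, which again ends
with a second order energy estimate. Other boundary conditions were treated by
Ju and Temam \cite{JT} and by Ju \cite{Ju15,Ju17}. They bound the time
derivative of the solution in $L_2$ and then make a further round of estimates,
which leads either to an $H^2$ bound \cite{JT,Ju17} or to uniform continuity
properties on the attractor \cite{Ju15}. Square integrable sources already
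suffice in \cite{Ju15}.

Our aim is to show that the $H^2$ bound needs no estimate of the nonlinearity
of its own. The Lipschitz and squeezing properties come from the $H^1$ energy
inequality \eqref{key} for the difference of two solutions. We apply the same
inequality, with the weight $t^2$, to $U(t+h)-U(t)$, where $U=(v;b)$. This bounds
$tU_t$ in $L_2(0,T;H^2)$, and one integration in time bounds $U(t)$ in $H^2$.
Hence we need neither higher order multipliers nor elliptic estimates.
We also avoid the splitting of the velocity, fractional Sobolev spaces,
approximation by smoother solutions, and the uniform Gronwall lemma.

Difference quotients in time are a classical tool. The closest argument for the
primitive equations is due to Giga, Gries, Hieber, Hussein and Kashiwabara
\cite[Section 3]{GGHHK}. They obtain $tv_t\in L_2(0,T;H^2)$ for an individual
solution, and thus its continuity in $H^2$ for $t>0$, from maximal regularity
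and the implicit function theorem (the parameter trick of Masuda and Angenent).
Our argument is an elementary version of theirs, and it gives the uniformity on
bounded sets that an absorbing ball requires. Our $H^1$ bound is a condensed form
of a known argument. It follows the scheme of \cite{CT07} in the $L_4$ version of
\cite[Section 3]{LT} and \cite[Section 2]{Kas}, see also \cite{CLT}. We apply
this scheme to the pair $(v;b)$ as a single vector, so that the buoyancy needs
separate attention only in the $L_2$ estimate.

Section \ref{s:pre} fixes the notation and gives a product estimate. The results
are stated in Section \ref{s:res} and proved in Section \ref{s:prf}.

\section{Preliminaries}\label{s:pre}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product in
$L_2(\cO)$. Integrals in $z$ without limits are taken over $(-L_3/2,L_3/2)$.
For $s=0,1,2$ let
\[
W_s=\Big\{U=(v;b)\in[H^s_{per}(\cO)]^3:\
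\begin{array}{l}
v\text{ is even and }b\text{ is odd in }z,\\
\int_\cO U\,d\bar x=0,\quad \di\int v\,dz=0
\end{array}\Big\}.
\]
The operator $A=-\Delta_{x,z}$ with domain $W_2$ is positive and self-adjoint in
$W_0$. It has an orthonormal eigenbasis $\{e_k\}$ of trigonometric polynomials,
with eigenvalues $0<\la_1\le\la_2\le\ldots\to\infty$. Let $P_N$ be the orthogonal
projector onto the span of $e_1,\ldots,e_N$, let $Q_N=I-P_N$, and let $Q_0=I$.
We equip $W_s$ with the norm $\|U\|_s=\|A^{s/2}U\|$, which is equivalent to the
$H^s$ norm. Then
\begin{equation}\label{spec}
\|U\|_1^2\le\|U\|\,\|U\|_2,\qquad \|Q_NU\|_2^2\ge\la_{N+1}\|Q_NU\|_1^2 .
\end{equation}

By \eqref{wp}, the initial value problem for \eqref{pe1}--\eqref{pe3} takes the
form
\begin{equation}\label{eq}
U_t+\nu AU+B(U,U)+\Lambda U+(\g p;0)=G,\qquad U(0)=U_0,
\end{equation}
where $G=(G_f;G_b)$ and
\[
B(U,\Phi)=(v,\g)\Phi+w(v)\pd_z\Phi,\qquad
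\Lambda U=\Big(fv^\perp+\int_0^z\g b\,d\xi;\,0\Big).
\]
Throughout, $C$ and $c$ are positive constants which depend only on $\cO$,
$\nu$, $f$ and $\|G\|$. Clearly $\|\Lambda U\|\le C\|U\|_1$. Since $p$ does not
depend on $z$, the vector $(\g p;0)$ is orthogonal to $W_0$. Since the field
$(v;w)$ is periodic and divergence free, we have
$(B(U,\Phi),\Phi)=(B(U,\Phi),|\Phi|^2\Phi)=0$ for smooth periodic $\Phi$.

As in \cite{Chu}, the evolution operator is defined by means of the following
result.

\begin{proposition}[\cite{Pet,PTZ}]\label{p:ex}
If $G\in W_0$ and $U_0\in W_1$, then \eqref{eq} has exactly one solution
$U(t)=S_tU_0$ which belongs to $C([0,T];W_1)\cap L_2(0,T;W_2)$ for all $T>0$.
\end{proposition}

We take no estimates from these references. In fact, local solvability would be
enough for us, see Remark \ref{r:loc}.

The embedding $W^{1,1}(\T^2)\subset L_2(\T^2)$ gives, for periodic $\phi$,
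\begin{equation}\label{sob}
\Big\|\int\phi\,dz\Big\|_{L_2(\T^2)}\le C\int_\cO(|\phi|+|\g\phi|)\,d\bar x .
\end{equation}
This yields the following known product estimate (cf.\ \cite{CT03,LT}).

\begin{lemma}\label{l:prod}
For $U=(v;b)\in W_2$ and $\psi\in H^1_{per}(\cO)$ we have
\begin{equation}\label{prod}
\big\|(|v|+|w(v)|)\,\psi\big\|^2\le C\|U\|_1\|U\|_2\,\|\psi\|\,\|\psi\|_{H^1}.
\end{equation}
In particular,
\begin{equation}\label{bil}
\|B(U,\Phi)\|^2\le C\|U\|_1\|U\|_2\,\|\Phi\|_1\|\Phi\|_2,\qquad U,\Phi\in W_2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi=(v;\g_{x,z}v)$. By \eqref{wp} and the embedding $H^1\subset L_\infty$
on an interval, $\sup_z(|v|+|w|)^2\le C\int|\chi|^2dz$ for almost every $x$. So
the left side of \eqref{prod} is at most
\[
C\,\Big\|\int|\chi|^2dz\Big\|_{L_2(\T^2)}\Big\|\int|\psi|^2dz\Big\|_{L_2(\T^2)}
\le C\|\chi\|\,\|\chi\|_{H^1}\|\psi\|\,\|\psi\|_{H^1},
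\]
where we used \eqref{sob} with $\phi=|\chi|^2$ and $\phi=|\psi|^2$. To get
\eqref{bil}, take for $\psi$ the components of $\g_{x,z}\Phi$.
\end{proof}

Projecting \eqref{eq} onto $W_0$ and using \eqref{bil}, we find that
\begin{equation}\label{ut}
\|U_t\|\le C(1+\|U\|_1)(1+\|U\|_2).
\end{equation}
Hence all terms of \eqref{eq} are square integrable on $\cO\times(0,T)$, and so
are all multipliers used below. The chain rules in $t$ and the relations obtained
by integration by parts hold for $P_NU$, which is smooth in $\bar x$. They extend
to $U$ because $P_NU\to U$ in
$C([0,T];W_1)\cap L_2(0,T;W_2)\cap H^1(0,T;W_0)$.

We use Gronwall's lemma in its ordinary form: if $y'+a\le gy+r$ with nonnegative
$y,a,g,r$, then
\[
y(t)+\int_0^ta\,d\tau\le\Big(y(0)+\int_0^tr\,d\tau\Big)\exp\int_0^tg\,d\tau .
\]

\section{Results}\label{s:res}
The next two theorems contain Theorems 3.1 and 3.5 of \cite{Chu}, where it is
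assumed that $G\in W_1$ and $\pd_zG\in[L_6(\cO)]^3$.

\begin{theorem}[Absorbing Ball in $W_2$]\label{t:ball}
Let $G\in W_0$. Then there is $R_*>0$ such that the ball
$\sB=\{U\in W_2:\|U\|_2\le R_*\}$ is absorbing: if $\mathscr M$ is bounded in
$W_1$, then $S_t\mathscr M\subset\sB$ for all large $t$. This ball contains an
absorbing set which is forward invariant.
\end{theorem}

Since $\sB$ is compact in $W_1$, the system $(S_t,W_1)$ is dissipative and
compact.

\begin{theorem}[Squeezing]\label{t:sq}
Let $G\in W_0$, and let $\sD$ be any forward invariant set which is bounded in
$W_2$, for instance the absorbing set of Theorem \ref{t:ball}. Then the following
assertions hold.
\begin{itemize}
\item {\bf Lipschitz property:} there is $\alpha=\alpha_\sD>0$ such that
\begin{equation}\label{lip}
\|S_tU_0-S_tU_0^*\|_1\le e^{\alpha t}\|U_0-U_0^*\|_1,
\qquad t\ge0,\quad U_0,U_0^*\in\sD .
\end{equation}
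\item {\bf Squeezing property:} given $T>0$ and $q\in(0,1)$, one can find
$N=N(T,q,\sD)$ such that
\begin{equation}\label{sq}
\|Q_N[S_TU_0-S_TU_0^*]\|_1\le q\,\|U_0-U_0^*\|_1
\end{equation}
for all $U_0,U_0^*\in\sD$.
\end{itemize}
\end{theorem}

Passing to an equivalent norm in $W_1$ only adds a constant factor in
\eqref{lip} and changes $N$. The proof also shows that smoothness of the initial
data is not needed for \eqref{sq}.

\begin{corollary}[Squeezing on Balls]\label{c:ball}
Let $G\in W_0$. Given $R,T>0$ and $q\in(0,1)$, one can find $N$ such that
\eqref{sq} holds whenever $\|U_0\|_1,\|U_0^*\|_1\le R$.
\end{corollary}

For the consequences of these theorems concerning the dimension of the
attractor, determining modes and random kicks, see \cite[Section 3]{Chu}.

\section{Proofs}\label{s:prf}
Let $U(t)=S_tU_0$ with $\|U_0\|_1\le R$, and let $T>0$. We write $K=K(R,T)$ for
constants which, unlike $C$, may also depend on $R$ and $T$.

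\subsection{A priori estimates}\label{s:apr}
In this subsection we show that
\begin{equation}\label{H1}
\sup_{[0,T]}\|U\|_1^2+\int_0^T\big(\|U\|_2^2+\|U_t\|^2\big)\,dt\le K .
\end{equation}

\subsubsection{Estimate in $L_2$}
Multiply the velocity equation by $v$ and the buoyancy equation by $b$. The
Poincar\'e and Young inequalities give
\[
\frac{d}{dt}\|v\|^2+\nu\|\g_{x,z}v\|^2\le C_0\big(1+\|\g b\|^2\big),\qquad
\frac{d}{dt}\|b\|^2+\nu\|\g_{x,z}b\|^2\le C .
\]
So $E=\|v\|^2+(1+C_0/\nu)\|b\|^2$ satisfies $E'+\nu\|U\|_1^2\le C$. In
particular, $\int_0^T\|U\|_1^2\,dt\le K$. Since $\nu\|U\|_1^2\ge cE$, we also
have $E(t)\le e^{-ct}E(0)+C$, and therefore
\begin{equation}\label{en}
\int_t^{t+1}\|U\|_1^2\,d\tau\le C_1\big(1+e^{-ct}\|U_0\|^2\big),\qquad t\ge0 .
\end{equation}

\subsubsection{Estimate in $L_4$}
Put $X=\|U\|_{L_4}$ and $Y=\big\||U|\,|\g_{x,z}U|\big\|$. We first multiply
\eqref{eq} by $(\g p;0)$, which is orthogonal to $U_t$, $AU$ and $G$. As $p$ does
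not depend on $z$, integration by parts in $z$ gives
$(w\pd_zv,\g p)=(v\di v,\g p)$. Hence
\[
\|\g p\|\le C(Y+\|U\|_1).
\]
By \eqref{sob} with $\phi=|U|^3$, it follows that
\[
\int_\cO|\g p|\,|U|^3d\bar x
\le C\|\g p\|\int_\cO|U|^2(|U|+|\g U|)\,d\bar x
\le C(Y+\|U\|_1)X^2\|U\|_1 .
\]
The H\"older inequality and the embedding $H^1(\cO)\subset L_4(\cO)$ give
\[
\int_\cO|G-\Lambda U|\,|U|^3d\bar x
\le\|G-\Lambda U\|\,X\,\big\||U|^2\big\|_{L_4}
\le C(1+\|U\|_1)X(X^2+Y).
\]
Now multiply \eqref{eq} by $|U|^2U$. The transport term vanishes and
$(AU,|U|^2U)\ge Y^2$. By the last two bounds and Young's inequality,
\[
\frac{d}{dt}X^4+\nu Y^2\le C\big(1+\|U\|_1^2\big)(1+X^4).
\]
Since $X(0)\le CR$, Gronwall's lemma yields $\int_0^TY^2dt\le K$.

\subsubsection{Estimate in $H^1$}
Multiply \eqref{eq} by $-U_{zz}\in W_0$. Integrating by parts in $z$ and using
the cancellation of the transport of $U_z$, we get
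\[
-(B(U,U),U_{zz})=\big((v_z,\g)U-(\di v)U_z,\,U_z\big).
\]
Integration by parts in $x$ removes the horizontal derivatives from $U$ and $v$
on the right. The result is bounded in absolute value by
\[
C\int_\cO|U|\,|U_z|\,|\g U_z|\,d\bar x\le CY\|\g U_z\|.
\]
Thus $\frac{d}{dt}\|U_z\|^2+\nu\|\g_{x,z}U_z\|^2\le C(1+\|U\|_1^2+Y^2)$, and
integration in $t$ gives
\begin{equation}\label{Uz}
\sup_{[0,T]}\|U_z\|^2+\int_0^T\|U_z\|_{H^1}^2\,dt\le K .
\end{equation}

Finally, multiply \eqref{eq} by $AU$. We use $\|(v,\g)U\|\le Y$ and bound $wU_z$
by \eqref{prod}:
\begin{align*}
\frac{d}{dt}\|U\|_1^2+\nu\|U\|_2^2
&\le\nu^{-1}\|G-\Lambda U-B(U,U)\|^2\\
&\le C\big(1+\|U\|_1^2+Y^2\big)+C\|U_z\|\,\|U_z\|_{H^1}\|U\|_1\|U\|_2 .
\end{align*}
The last term is at most
$\frac\nu2\|U\|_2^2+C\|U_z\|^2\|U_z\|_{H^1}^2\|U\|_1^2$. So \eqref{Uz},
Gronwall's lemma and \eqref{ut} prove \eqref{H1}.

\begin{remark}\label{r:loc}
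This proof works on any finite interval of existence $[0,T_*)$. A function in
$L_2(0,T_*;W_2)\cap H^1(0,T_*;W_0)$ has a limit in $W_1$ as $t\to T_*$, so the
solution can be continued. Thus Proposition \ref{p:ex} follows from its local in
time version.
\end{remark}

\subsection{Difference of two solutions}
Let $U$ and $U^*$ be two solutions, and let $u=U-U^*$. Then
\[
u_t+\nu Au+(\g(p-p^*);0)=-F,\qquad F=B(u,U)+B(U^*,u)+\Lambda u .
\]
By \eqref{bil} we have $\nu^{-1}\|F\|^2\le m\,\|u\|_1\|u\|_2$, where
\[
m=m(t)=C_2\big(1+\|U\|_1\|U\|_2+\|U^*\|_1\|U^*\|_2\big).
\]
Hence the multiplier $AQ_Nu$ gives
\begin{equation}\label{key}
\frac{d}{dt}\|Q_Nu\|_1^2+\nu\|Q_Nu\|_2^2\le m\,\|u\|_1\|u\|_2,
\qquad N=0,1,2,\ldots
\end{equation}
We shall not need to return to the equation. For $N=0$, Young's inequality turns
\eqref{key} into
\begin{equation}\label{key0}
\frac{d}{dt}\|u\|_1^2+\frac\nu2\|u\|_2^2\le\frac{m^2}{2\nu}\|u\|_1^2 ,
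\end{equation}
and so
\begin{equation}\label{diff}
\|u(t)\|_1^2+\frac\nu2\int_0^t\|u\|_2^2\,d\tau
\le\|u(0)\|_1^2\exp\Big(\frac1{2\nu}\int_0^tm^2d\tau\Big).
\end{equation}
If $\|U(0)\|_1,\|U^*(0)\|_1\le R$, then $\int_0^Tm^2dt\le K$ by \eqref{H1}. Thus
$S_t$ is Lipschitz on bounded subsets of $W_1$.

\subsection{Proof of Theorem \ref{t:ball}}
Take $u(t)=U(t+h)-U(t)$ with $0<h<1$. The problem is autonomous, so this is a
difference of two solutions. By \eqref{H1} on $[0,T+1]$, we have
$\int_0^Tm^2dt\le K$ uniformly in $h$. Multiply \eqref{key0} by $t^2$. Since
\eqref{spec} implies
$2t\|u\|_1^2\le\frac\nu4t^2\|u\|_2^2+\frac4\nu\|u\|^2$, we obtain
\[
\frac{d}{dt}\big(t^2\|u\|_1^2\big)+\frac\nu4t^2\|u\|_2^2
\le\frac{m^2}{2\nu}\,t^2\|u\|_1^2+\frac4\nu\|u\|^2 .
\]
The function $t^2\|u\|_1^2$ vanishes at $t=0$. Hence, by Gronwall's lemma and
\eqref{H1},
\[
\int_0^Tt^2\|u/h\|_2^2\,dt\le K\int_0^T\|u/h\|^2dt
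\le K\int_0^{T+1}\|U_t\|^2dt\le K .
\]
As $h\to0$, we have $u/h\to U_t$ in $L_2(0,T;W_0)$. By weak compactness, $tU_t$
belongs to $L_2(0,T;W_2)$ and has norm at most $K$ there. By \eqref{H1} the same
is true of $(tU)_t=U+tU_t$. Integrating this derivative over $(0,t)$, we get
$t\|U(t)\|_2\le K\sqrt t$, that is,
\begin{equation}\label{smooth}
\|S_tU_0\|_2\le K(R,T)\,t^{-1/2}\qquad\text{for }0<t\le T,\ \|U_0\|_1\le R .
\end{equation}

Now let $\mathscr M$ be bounded in $W_1$, and put $R_0^2=2C_1$. There is
$t_0\ge0$ such that the right side of \eqref{en} is at most $R_0^2$ for all
$t\ge t_0$ and $U_0\in\mathscr M$. So for $t\ge t_0+2$ we can find
$s\in[t-2,t-1]$ with $\|U(s)\|_1\le R_0$. Applying \eqref{smooth} to
$U(t)=S_{t-s}U(s)$, we get
\[
\|U(t)\|_2\le R_*:=K(R_0,2),\qquad t\ge t_0+2 .
\]
The radius $R_*$ does not depend on $\mathscr M$, so $\sB$ is absorbing. The set
\[
\sD=\{U_0\in W_1:\ S_tU_0\in\sB\ \text{ for all }t\ge0\}
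\]
lies in $\sB$, is forward invariant, and contains $S_t\mathscr M$ for
$t\ge t_0+2$. \qed

\subsection{Proof of Theorem \ref{t:sq}}
Let $U_0,U_0^*\in\sD$ and $u(t)=S_tU_0-S_tU_0^*$. Both solutions stay in $\sD$,
so $m(t)\le M$ for all $t\ge0$, with $M$ independent of $U_0$ and $U_0^*$. Then
\eqref{diff} gives \eqref{lip} with $\alpha=M^2/(4\nu)$, and also
\[
\int_0^T\|u\|_1^2\|u\|_2^2\,dt\le\frac2\nu\,e^{4\alpha T}\|u(0)\|_1^4 .
\]
Write $\la=\la_{N+1}$. By \eqref{key}, \eqref{spec} and the Cauchy--Schwarz
inequality,
\begin{align*}
\|Q_Nu(T)\|_1^2
&\le e^{-\nu\la T}\|u(0)\|_1^2
 +M\int_0^Te^{-\nu\la(T-t)}\|u\|_1\|u\|_2\,dt\\
&\le\Big(e^{-\nu\la T}+\frac{Me^{2\alpha T}}{\nu\sqrt\la}\Big)\|u(0)\|_1^2 .
\end{align*}
For large $N$ the factor in brackets is less than $q^2$. This proves
\eqref{sq}. \qed

\begin{proof}[Proof of Corollary \ref{c:ball}]
The last argument uses only a bound for $m$ on the time interval in question. If
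$\|U_0\|_1,\|U_0^*\|_1\le R$, then $m\le K$ on $[T/2,T]$ by \eqref{smooth}, and
$\|u(T/2)\|_1\le K\|u(0)\|_1$ by \eqref{diff}. It remains to apply that argument
on $[T/2,T]$ with $q/K$ in place of $q$.
\end{proof}

\end{document}
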